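\documentclass{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newenvironment{pf}{\noindent Proof.\hspace{7pt}}{\hfill$\Box$\medskip}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fk}{\mathfrak k}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\vt}{\mathrm{vert}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}

\title{Lifts of $L_\infty$-algebra descent objects:\\
complete obstructions and total spaces of minimal dimension}
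\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sati, Schreiber and Stasheff describe higher bundles by $L_\infty$-algebra valued forms on a surjective submersion. They show that a Chern--Weil class obstructs the lift through the String-like extension of a transgressive cocycle. We find the complete obstruction for every cocycle and every group of periods, and we classify the lifts of a connection. The lifts live on finite-dimensional manifolds. For a cocycle of degree $n+1$ they need $n+1$ extra dimensions, and this is optimal for every $n\geq2$. For String structures on $\Spin(N)$-bundles, $N\geq5$, the minimum is three over every base.

We also identify descent objects having $n$-connected fibers with \v Cech cocycles for the integrating Lie $n$-group, and for $n\geq2$ we lift them through arbitrary extensions of $L_\infty$-algebras. If the Lie algebra underlying the kernel is solvable, a single class of degree $n+2$ is the complete obstruction. In general a lift exists exactly when this class can be cancelled as in the Green--Schwarz mechanism.
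\end{abstract}

\tableofcontents

\section{Introduction}

The anomaly conditions of the heterotic string and of the fivebrane ask that a principal bundle be lifted to a higher bundle. Sati, Schreiber and Stasheff \cite{SSS} proposed to treat such lifts in the manner of Cartan and Ehresmann, by forms with values in an $L_\infty$-algebra $\fg$ on the total space of a surjective submersion $Y\to X$. Their obstruction theorem \cite[Theorem 3]{SSS} concerns the String-like extension $\fg_\mu\to\fg$ of a cocycle $\mu$ which transgresses to an invariant polynomial $P$. It exhibits the de Rham class of $P(F_A)$ as an obstruction, but does not construct a lift when that class vanishes. An integral version, and the relation to Lie $n$-groups, are left there as expectations.

Later work reached integral statements by replacing the manifold $Y$ with a simplicial or categorical object. Building on Henriques' integration of $L_\infty$-algebras \cite{He}, Fiorenza, Schreiber and Stasheff \cite{FSS} turn a transgressive cocycle into a morphism of stacks, whose homotopy fibers describe differential String and Fivebrane structures. Central extensions of $\infty$-groups are treated abstractly in \cite{NSS}. String connections are classified in \cite{Wa1,Wa2}, see also \cite{Re,Be}, and the String 2-group has a model by finite-dimensional groupoids \cite{SP}. Recent work concentrates on the definition of higher connections \cite{GST,LW,BMNS}.

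There is reason to doubt that a single manifold can carry a lift. The total space of a $\Spin(N)$-bundle never does, because the 3-cocycle is not exact on its fibers. Passing to a finite-dimensional fiber bundle with connected fibers over it does not help: over a simply connected base such bundles carry only torsion gerbes \cite{MS}, see also \cite{Ro}.

The aim of this paper is to show that a manifold does suffice once local triviality is given up, and to solve the lifting problem in this setting. Our submersions have as fibers Euclidean spaces with a varying finite set of points removed. With them the obstruction theorem of \cite{SSS} becomes an equivalence, holds integrally, and needs no transgression. We determine the number of dimensions required. We then go beyond the String-like and central extensions of \cite{SSS,FSS,NSS}. An arbitrary extension is a tower of many stages, and one would expect a tower of obstructions. Apart from a semisimple factor, we find that only one stage is obstructed.

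Several tools are borrowed. The cohomology of submersions with highly connected fibers is familiar from van Est theory \cite{Cr}. Punctured circles occur as fibers in the basic gerbe on $\mathrm{SU}(N)$, recalled in \cite{MS}. We use the realization of a cover from \cite{Seg} and simplicial forms from \cite{Du}. Postnikov towers and spherical periods of $L_\infty$-algebras appear in \cite{He}. The lower bounds on the dimension adapt Thom's method \cite{Th} and use the example $\mathrm{Sp}(2)$ of \cite{BHK}.

Sections \ref{plan} to \ref{results} contain the definitions, the applications and the statements. The remaining sections contain the proofs.

\section{The setting and plan}\label{plan}

\subsection{$L_\infty$-algebras and their extensions}

As in \cite{SSS}, $L_\infty$-algebras are real, finite-dimensional and concentrated in degrees $\geq1$, and all brackets $l_j$ have degree $-1$. An ordinary Lie algebra sits in degree one. The Chevalley--Eilenberg algebra, the Weil algebra and the invariant polynomials form the sequence $\CE(\fg)\leftarrow \mathrm W(\fg)\leftarrow\mathrm{inv}(\fg)$.

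An {\bf extension} is a surjective strict morphism $\hat\fg\to\fg$. We write $\fh$ for its kernel and $H_k(\fh)$ for the homology of $(\fh,l_1)$, so that $H_1(\fh)$ is a Lie algebra.

A cocycle $\mu\in\CE(\fg)$ of degree $n+1\geq2$ defines the {\bf String-like extension} $\fg_\mu$, by adjoining to $\CE(\fg)$ a generator $b$ of degree $n$ with $db=-\mu$. The cocycle {\bf transgresses} to $P\in\mathrm{inv}(\fg)$ if it is the restriction of an element $\cs\in\mathrm W(\fg)$ with $d\,\cs=P$.

\subsection{Descent objects and connections}

Manifolds are finite-dimensional, Hausdorff and second countable. We call a submersion {\bf $k$-connected} if all its \emph{fibers} are nonempty and $k$-connected. Local triviality is never assumed.

Let $\pi:Y\to X$ be a surjective submersion. The vertical forms on $Y$ are a fine resolution of the sheaf $\cO=\pi^{-1}C^\infty_X$, so $\Omega^\bullet_\vt(Y)$ computes $H^\bullet(Y;\cO)$. ``Vertical'' always refers to the projection to $X$.

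A {\bf $\fg$-descent object} is such a submersion together with a flat vertical $\fg$-valued form, that is, a dg-algebra morphism $A_\vt:\CE(\fg)\to\Omega^\bullet_\vt(Y)$. A {\bf connection} on it is a morphism $A:\mathrm W(\fg)\to\Omega^\bullet(Y)$ which covers $A_\vt$ and maps $\mathrm{inv}(\fg)$ into $\pi^*\Omega^\bullet(X)$. We regard $P(F_A)$ as a form on $X$. Thus $d\,\cs(A)=\pi^*P(F_A)$, and $\cs(A)$ has vertical part $\mu(A_\vt)$. The basic example is a principal bundle $Q$ with its vertical Maurer--Cartan form $\theta$.

A {\bf refinement} of $(Y,A_\vt)$ is its pullback along a smooth map $Y'\to Y$ over $X$. Two $n$-connected descent objects are {\bf equivalent} if they are joined by a zigzag of refinements of $n$-connected objects. The maps $Y\to Y\times\R\leftarrow Y$ show that this includes the concordances of \cite{SSS}.

\subsection{The lifting problem}

Fix a subgroup $\Lambda\subset\R$, regarded as a constant sheaf. The case $\Lambda=\R$ is the de Rham theory of \cite{SSS}. The case $\Lambda=\Z$ is Dirac charge quantization.

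\begin{definition}[$\Lambda$-lifts]\label{deflift}
A $\Lambda$-lift of $(Y,A_\vt)$ to $\fg_\mu$ is an $(n-1)$-connected submersion $q:Z\to Y$ with a form $B\in\Omega^n_\vt(Z)$ such that
$$dB=-q^*\mu(A_\vt),$$
and such that the periods of $B$ on the fibers of $q$ are locally constant and lie in $\Lambda$.

If $\mu$ transgresses, a $\Lambda$-lift of a connection $A$ consists of such a $q$ and of forms $B\in\Omega^n(Z)$ and $H\in\Omega^{n+1}(X)$, with the same condition on periods and with
$$dB+q^*\cs(A)=q^*\pi^*H .$$
Two lifts of $A$ are equivalent if $H=H'$ and all periods of the closed form $B-B'$ on $Z\times_YZ'$ lie in $\Lambda$.
\end{definition}

Thus $(q^*A_\vt,B)$ is a $\fg_\mu$-descent object. For a connection, $H$ is the value of the generator of degree $n+1$ which is adjoined in the Chern--Simons algebra $\cs_P(\fg)$ of \cite{SSS}. For $n=1$, the lift of a principal bundle through a central circle extension is a $\Z$-lift.

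\paragraph{Remark.}
Some change of total space is needed, and there is little freedom in choosing it. If $q$ were $n$-connected, then $B$ could exist only for $\mu(A_\vt)$ already exact on $Y$ (proposition \ref{vietoris}). If the condition on periods were dropped, every descent object would lift (proposition \ref{puncture}).

\medskip
Section \ref{subm} constructs the submersions, and section \ref{stringlike} applies them to String-like extensions. Section \ref{cech} relates descent objects to \v Cech cocycles. Section \ref{general} uses this relation to treat arbitrary extensions.

\section{Physical applications: String and Fivebrane structures}

Let $Q\to X$ be a principal $\Spin(N)$-bundle, $N\geq5$, with connection $A$. We find that $\frac12p_1(Q)$ vanishes in integral cohomology exactly when the Green--Schwarz equation
$$H=dB+\cs(A)$$
has a solution with $H$ on $X$ and with $B$ a globally defined 2-form, with integral periods over $Q$, on a certain open subset of $Q\times\R^3$. These solutions account for all differential String classes in the sense of \cite{Wa2,Be}. Two extra dimensions never suffice.

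For $N\geq9$, a String structure gives a 6-connected descent object on an open subset of $X\times\R^8$. The complete obstruction to its Fivebrane lift is the integral class $\frac16p_2$ of \cite{SSS2}. These applications are derived in \ref{ex1} and \ref{ex2}.

\section{Statement of the main results}\label{results}

Let $\hat H^{n+1}(-;\Lambda)$ denote differential cohomology, recalled in \ref{connlifts}. The first result strengthens \cite[Theorem 3]{SSS}.

\begin{theorem}[lifts through String-like extensions]\label{thm1}
Let $\mu$ be any cocycle of degree $n+1\geq2$ on an $L_\infty$-algebra $\fg$, let $\Lambda\subset\R$ be any subgroup, and let $(Y,A_\vt)$ be any $\fg$-descent object over $X$.
\begin{itemize}
\item[(a)] A $\Lambda$-lift exists if and only if the image of $[\mu(A_\vt)]$ in $H^{n+1}(Y;\cO/\Lambda)$ is zero.
\item[(b)] Let $\mu$ transgress to $P$ and let $A$ be a connection. The classes of $\Lambda$-lifts of $A$ correspond bijectively to those $\hat x\in\hat H^{n+1}(Y;\Lambda)$ for which $\curv(\hat x)+\cs(A)$ is pulled back from $X$. For $\Lambda=\R$ they correspond to the primitives of $P(F_A)$ on $X$.
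\item[(c)] Let $Y\to X$ be $n$-connected, and let the periods of $\mu(A_\vt)$ on its fibers be locally constant and lie in $\Lambda$. There is a class
$$c_\mu\in H^{n+2}(X;\Lambda),$$
defined without connection or transgression, which vanishes if and only if a $\Lambda$-lift exists. In the situation of (b) its real image is $[P(F_A)]$, for every $A$. The connection has a $\Lambda$-lift if and only if $c_\mu=0$, and the classes of its lifts then form a torsor over $\hat H^{n+1}(X;\Lambda)$.
\end{itemize}
\end{theorem}

See propositions \ref{bare}, \ref{classify} and \ref{base}. Part (c) also shows that the characteristic class is independent of the connection, a question raised in \cite{SSS}. This fails for $(n-1)$-connected fibers, as we show in \ref{ex1}.

\begin{theorem}[minimal dimension]\label{thm2}
There is an open set $Z\subset Y\times\R^{n+1}$, depending only on $Y$ and $n$, which carries a $\Lambda$-lift whenever one exists, and which carries a representative of every class of lifts of a connection. For each $n\geq2$ there is a descent object which has $\Z$-lifts, all of them with $\dim Z-\dim Y\geq n+1$. For $n=2$ this lower bound holds for every $\Z$-lift of every principal $\Spin(N)$-bundle, $N\geq5$, to the String Lie 2-algebra.
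\end{theorem}

See propositions \ref{bare}, \ref{classify} and \ref{sharp}.

\begin{theorem}[integration]\label{thm3}
For $n\geq1$, the equivalence classes of $n$-connected $\fg$-descent objects over $X$ correspond bijectively to the classes of \v Cech cocycles for the Lie $n$-group of $\fg$ (definition \ref{defsystem}). Each class has a representative on an open subset of $X\times\R^{n+2}$. The same holds with connections.
\end{theorem}

See proposition \ref{integration}. It makes the last result a statement about principal $n$-bundles as well. Say that an $n$-connected $\fg$-descent object {\bf lifts to $\hat\fg$} if it is equivalent to the image of an $n$-connected $\hat\fg$-descent object.

\begin{theorem}[lifts through arbitrary extensions]\label{thm4}
Let $\hat\fg\to\fg$ be any extension, with kernel $\fh$. Let $n\geq2$ and let $(Y,A_\vt)$ be an $n$-connected $\fg$-descent object.
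\begin{itemize}
\item[(a)] Suppose that $H_1(\fh)$ is solvable. The equivalence class of $(Y,A_\vt)$ determines, up to isomorphism, a vector bundle on $X$ with fiber $H_n(\fh)$, a sheaf of groups $\Gamma$ of sections of it, and a class
$$c\in H^{n+2}(X;\Gamma).$$
The descent object lifts to $\hat\fg$ if and only if $c=0$.
\item[(b)] In general, let $\fs$ be the quotient of $H_1(\fh)$ by its radical. The extension factors as $\hat\fg\to\fg\oplus\fs\to\fg$, and (a) applies to the first map. The descent object lifts to $\hat\fg$ if and only if its fiber product with some $n$-connected $\fs$-descent object has $c=0$.
\end{itemize}
\end{theorem}

See propositions \ref{complete} and \ref{semisimple}. Theorem \ref{thm4} makes no assertion about connections. In part (b) the $\fs$-descent object is an additional datum, whose existence we do not reduce to a cohomology class.

\section{Submersions with highly connected fibers}\label{subm}

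\subsection{Relative cohomology and periods}\label{relative}

For a smooth map $q:Z\to M$ and a sheaf $F$ of abelian groups on $M$, relative cohomology sits in the exact sequence
$$\cdots\to H^{j-1}(Z;q^{-1}F)\stackrel{\partial}{\to}H^j(q;F)\to H^j(M;F)\stackrel{q^*}{\to}H^j(Z;q^{-1}F)\to\cdots .$$
If $q$ is a submersion, every compact subset of a fiber $Z_x$ has a \emph{product neighborhood}. This is an open embedding $W\times N\to Z$ over a neighborhood $W$ of $x$, extending the inclusion of an open set $N\subset Z_x$ which contains the compact subset. So cycles in $Z_x$ spread to nearby fibers, and the groups $H_k(Z_x;\Z)$ are the stalks of a sheaf $\cH_k(q)$. The following is a form of the Vietoris theorem.

\begin{proposition}\label{vietoris}
Let $q$ be a $(k-1)$-connected submersion, $k\geq1$. Then $H^j(q;F)=0$ for $j\leq k$, and restriction to the fibers gives an isomorphism
$$H^{k+1}(q;F)\simeq\Hom(\cH_k(q),F),$$
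natural in $F$ and in maps over $M$.
\end{proposition}

\begin{pf}
Let $D=q^!\Z$ be the relative dualizing complex, a shifted orientation sheaf. For a submersion $q^!F\simeq q^{-1}F\otimes D$, and $q^!$ is right adjoint to $Rq_!$ \cite[Sections 3.1 and 3.3]{KS}. Hence $H^j(Z;q^{-1}F)=\Hom(Rq_!D,F[j])$ in the derived category, with $q^*$ induced by the counit $Rq_!D\to\Z$. If $\cK$ is the cone of the counit, then
\begin{equation}\label{cone}
H^j(q;F)=\Hom(\cK,F[j]).
\end{equation}
By base change and Poincar\'e duality on the fibers, the cohomology of $\cK$ in degree $-j$ has stalks $\tilde H_{j-1}(Z_x;\Z)$. So it lies in degrees $\leq-k-1$, and its top sheaf is $\cH_k(q)$. Both claims follow from (\ref{cone}).
\end{pf}

Suppose that $q:Z\to Y$ is a map of submersions over $X$. Then $H^\bullet(q;\cO)$ is computed by pairs of vertical forms, $\alpha$ on $Y$ and $\beta$ on $Z$, with
$$d(\alpha,\beta)=(d\alpha,-q^*\alpha-d\beta),\qquad \partial[\beta]=[(0,-\beta)].$$
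Let $q$ be $(k-1)$-connected and let $(\alpha,\beta)$ be a cocycle of degree $k+1$. Then $\beta$ is closed on the fibers of $q$. Restricting to each fiber shows that the class of $(\alpha,\beta)$ is $-\per_\beta$, where $\per_\beta$ sends a family of $k$-cycles to the function given by integrating $\beta$. When $X$ is a point, $\cO=\R$ and this is relative de Rham cohomology.

\begin{corollary}\label{class}
Let $\pi:Y\to X$ be $n$-connected, and let $\cE$ be the sheaf of smooth sections of a vector bundle on $X$.
\begin{itemize}
\item[(a)] $H^j(Y;\pi^{-1}\cE)=0$ for $1\leq j\leq n$, and $[\omega]\mapsto\per_\omega$ is an isomorphism $H^{n+1}(Y;\pi^{-1}\cE)\simeq\Hom(\cH_{n+1}(\pi),\cE)$.
\item[(b)] Let $\per_\omega$ take values in a subsheaf $\Gamma\subset\cE$, and let $c(\omega)\in H^{n+2}(X;\Gamma)$ be the image of $\per_\omega\in H^{n+2}(\pi;\Gamma)$. Then $c(\omega)=0$ if and only if $[\omega]$ comes from $H^{n+1}(Y;\pi^{-1}\Gamma)$. Moreover $c(f^*\omega)=c(\omega)$ for every map $f$ of $n$-connected submersions over $X$.
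\end{itemize}
\end{corollary}

\begin{pf}
Part (a) follows from proposition \ref{vietoris}, since $\cE$ is fine. By exactness, $c(\omega)=0$ means that $\per_\omega=\partial u$ for some $u\in H^{n+1}(Y;\pi^{-1}\Gamma)$. By (a), this equation says that $u$ maps to $[\omega]$. The last claim is naturality.
\end{pf}

\subsection{Punctured Euclidean fibers}

All our total spaces come from the next construction.

\begin{proposition}\label{puncture}
Let $\{U_i\}$ be a countable open cover of a manifold $M$, and let $m\geq2$. There is an open set $Z\subset M\times\R^m$, with projection $q:Z\to M$, such that
\begin{itemize}
\item each fiber of $q$ is the complement of a finite set, so that $q$ is $(m-2)$-connected;
\item $Z$ has an open cover by sets $O_i\subset q^{-1}U_i$ with no point lying in more than $m$ of them.
\end{itemize}
Consequently, for any sheaf $F$ and any $j\geq m$, each class in $H^j(M;F)$ pulls back to zero on such a $Z$.
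\end{proposition}

\begin{pf}
Index the cover by $\mathbb N$, adding empty sets if necessary. Let $\{\chi_i\}$ be a subordinate partition of unity with locally finite supports, and put
$$f_i(x,v)=\chi_i(x)\exp(v_1i+v_2i^2+\dots+v_mi^m).$$
Let $g(x,v)$ be the $(m+1)$-st largest of these numbers, counted with multiplicity. It is continuous. Set $O_i=\{f_i>g\}$ and $Z=\bigcup O_i$. The second property is then clear.

If $(x,v)\notin Z$, the maximum $f>0$ of the $f_i(x,v)$ is attained at $m+1$ indices. At each such index $i$, the polynomial $-\log f+v_1t+\dots+v_mt^m$ takes the value $-\log\chi_i(x)$. By interpolation, $v$ is determined by $x$ and these indices. Only finitely many $\chi_i(x)$ are nonzero, so only finitely many $v$ occur.

For the last claim, choose the cover so that the class is represented on it by an alternating \v Cech cocycle. Its restriction to $\{O_i\}$ is zero, because any $j+1$ distinct members have empty intersection.
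\end{pf}

We write $Z(M,m)$ for the result of applying this to a fixed good cover. All of $H^m(M;\Lambda)$ pulls back to zero on it, for every $\Lambda$.

\subsection{Fibers of lower dimension}

With one dimension less, a class that is killed must behave like a Thom class.

\begin{proposition}\label{thom}
Let $n\geq2$, and let $q:Z\to M$ be an $(n-1)$-connected submersion with fibers of dimension at most $n$. Let $u\in H^{n+1}(M;\F_p)$ satisfy $q^*u=0$.
\begin{itemize}
\item[(a)] If $p=2$, then $(Sq^2u)^2$ is a multiple of $u$ in $H^\bullet(M;\F_2)$.
\item[(b)] If $p$ is odd and $n$ is even, then $u\cdot\mathcal P^1u=0$.
\end{itemize}
\end{proposition}

\begin{pf}
Let $M_0\subset M$ be the set of points whose fiber is compact of dimension $n$. These fibers are homology spheres, and all other fibers are acyclic. A product neighborhood of a compact fiber meets each nearby fiber in a nonempty compact open set, hence contains it. So $M_0$ is open, and the restriction $q_0$ of $q$ to it is a fiber bundle.

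The complex $\cK$ in (\ref{cone}) has zero stalks outside $M_0$. It is therefore the extension by zero of its restriction, and
$$H^\bullet(q;\F_p)\to H^\bullet(q_0;\F_p)$$
is an isomorphism. These are singular cohomology groups of pairs, formed with mapping cylinders. So this map, and the map to $H^\bullet(M;\F_p)$, preserve products and Steenrod operations.

Lift $u$ to $\tilde u\in H^{n+1}(q;\F_p)$. The sheaf $\cH_n(q_0)$ is a local system of rank one. By proposition \ref{vietoris}, over each component of $M_0$ the class $\tilde u$ is either zero or a Thom class. In both cases a Steenrod operation sends it to $\tilde u\,w$ for some $w\in H^\bullet(M_0;\F_p)$. For $p=2$ we obtain $(Sq^2\tilde u)^2=\tilde u\cdot(\tilde u\,w^2)$, where $\tilde u\,w^2$ is again a relative class. In case (b) we obtain $\tilde u\cdot\mathcal P^1\tilde u=\tilde u^2w=0$, since $\tilde u$ has odd degree. Now map these identities to $M$.
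\end{pf}

\section{Lifts through String-like extensions}\label{stringlike}

\subsection{Lifts of descent objects}

\begin{proposition}\label{bare}
For a closed vertical $(n+1)$-form $\omega$ on $Y$, $n\geq1$, the following are equivalent.
\begin{itemize}
\item[(i)] There are an $(n-1)$-connected $q:Z\to Y$ and a vertical form $B$ with $dB=-q^*\omega$, such that $\per_B$ maps $\cH_n(q)$ into $\Lambda$.
\item[(ii)] The class $[\omega]\in H^{n+1}(Y;\cO)$ is the image of some $u\in H^{n+1}(Y;\Lambda)$.
\end{itemize}
Given (i), one may choose $u$ with $q^*u=0$. Given (ii), one may choose $Z=Z(Y,n+1)$.
\end{proposition}

\begin{pf}
Assume (i). The relative cocycle $(\omega,B)$ has class $-\per_B$, which lies in the subgroup $\Hom(\cH_n(q),\Lambda)=H^{n+1}(q;\Lambda)$. Its image $u\in H^{n+1}(Y;\Lambda)$ maps to $[\omega]$ and satisfies $q^*u=0$.

Assume (ii) and take $Z=Z(Y,n+1)$. Then $u$ lifts to $H^{n+1}(q;\Lambda)$. The image of this lift in $H^{n+1}(q;\cO)$ is represented by a pair $(\omega+d\alpha,\beta)$. Subtracting $d(\alpha,0)$ gives a pair $(\omega,B)$, whose class $-\per_B$ takes values in $\Lambda$.
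\end{pf}

For $\omega=\mu(A_\vt)$ this is theorem \ref{thm1}(a), by the exact sequence of $\Lambda\to\cO\to\cO/\Lambda$.

\subsection{Lifts of connections}\label{connlifts}

The group $\hat H^{n+1}(M;\Lambda)$ is the hypercohomology in degree $n+1$ of $\Lambda\to\Omega^0\to\dots\to\Omega^n$; compare \cite{CS}. Let $\Omega_\Lambda$ denote closed forms with periods in $\Lambda$. There are natural exact sequences
\begin{gather*}
0\to H^n(M;\R/\Lambda)\to\hat H^{n+1}(M;\Lambda)\stackrel{\curv}{\longrightarrow}\Omega^{n+1}_\Lambda(M)\to0,\\
0\to\Omega^n(M)/\Omega^n_\Lambda(M)\stackrel{\iota}{\to}\hat H^{n+1}(M;\Lambda)\to H^{n+1}(M;\Lambda)\to0,
\end{gather*}
with $\curv\circ\iota=d$. For closed $B$, the element $\iota(B)$ is the class of $B$ modulo $\Lambda$.

\begin{proposition}\label{classify}
The equation $q^*\hat x=\iota(B)$ defines a bijection from the classes of $\Lambda$-lifts of $A$ to the set of $\hat x\in\hat H^{n+1}(Y;\Lambda)$ with $\curv(\hat x)+\cs(A)\in\pi^*\Omega^{n+1}(X)$. Each class is represented on $Z(Y,n+1)$.
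\end{proposition}

\begin{pf}
Let $q$ be $(n-1)$-connected. Then $q^*$ is injective on forms, and by proposition \ref{vietoris} on $H^n(Y;\R/\Lambda)$. So it is injective on $\hat H^{n+1}(Y;\Lambda)$.

Given a lift, put $\eta=\pi^*H-\cs(A)$, so that $dB=q^*\eta$. Then $\eta$ is closed, and proposition \ref{bare}, applied over a point, shows that its periods lie in $\Lambda$. Choose $\hat x_0$ with curvature $\eta$. The class $\iota(B)-q^*\hat x_0\in H^n(Z;\R/\Lambda)$ vanishes on every fiber of $q$. By proposition \ref{vietoris} it is annihilated by $\partial$, so it comes from $Y$. Hence $\hat x$ exists, and it is unique.

Two lifts are equivalent exactly when $\iota(B)=\iota(B')$ on $Z\times_YZ'$. Since $Z\times_YZ'\to Y$ is $(n-1)$-connected, this means $\hat x=\hat x'$.

Finally let $\hat x$ be given, and take $Z=Z(Y,n+1)$. The second sequence gives $q^*\hat x=\iota(B)$ for some $B$, and this $B$ satisfies the equation of definition \ref{deflift}. On a fiber of $q$ we have $\iota(B)=0$, so the periods lie in $\Lambda$. They are locally constant by Stokes' theorem, since $dB$ is the pullback of a form of degree at least two.
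\end{pf}

The group $\hat H^{n+1}(Y;\R)$ consists of the closed forms, and $\pi^*H-\cs(A)$ is closed exactly when $dH=P(F_A)$. This completes theorem \ref{thm1}(b).

\begin{proposition}\label{base}
Under the hypotheses of theorem \ref{thm1}(c), put $\omega=\mu(A_\vt)$. The class $c_\mu=c(\omega)$ given by corollary \ref{class} for $\Lambda\subset C^\infty_X$ has the properties stated in that theorem.
\end{proposition}

\begin{pf}
By corollary \ref{class} and proposition \ref{bare}, the descent object has a $\Lambda$-lift exactly when $c_\mu=0$.

Let $A$ be a connection and put $K=P(F_A)$. The pair $(K,-\cs(A))$ is a cocycle in the relative de Rham complex of $\pi$. Its class in $H^{n+2}(\pi;\R)$ is $\per_\omega$. So the real image of $c_\mu$ is $[K]$.

A lift of $A$ restricts to a lift of $A_\vt$, and so forces $c_\mu=0$. Conversely, if $c_\mu=0$, then $\per_\omega=\partial u$ with $u\in H^{n+1}(Y;\Lambda)$. Let $\zeta\in\Omega^{n+1}_\Lambda(Y)$ represent the real image of $u$. The cocycle $(K,\zeta-\cs(A))$ has class zero, so it equals $d(H,\beta)$ for some $H$ and $\beta$. This gives
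$$\pi^*H-\cs(A)=-\zeta-d\beta\in\Omega^{n+1}_\Lambda(Y).$$
Any $\hat x$ with this curvature yields a lift, by proposition \ref{classify}.

By the same proposition, the classes of lifts form a torsor over the group of those $\hat x$ whose curvature is pulled back from $X$. By proposition \ref{vietoris}, $\pi^*$ is injective on $H^{n+1}(-;\R/\Lambda)$. So such a curvature comes from $\Omega^{n+1}_\Lambda(X)$. Also $\pi^*$ is bijective on $H^n(-;\R/\Lambda)$. The first exact sequence now identifies the group with $\hat H^{n+1}(X;\Lambda)$.
\end{pf}

\subsection{Examples}\label{ex1}

\paragraph{String structures.}
Let $Q$ be a principal $\Spin(N)$-bundle, $N\geq5$, and normalize the 3-cocycle $\mu$ to represent a generator of $H^3(\Spin(N);\Z)$. The descent object $(Q,\theta)$ is 2-connected. By its definition $c_\mu$ is the transgression of that generator, which is $\pm\frac12p_1(Q)$. The classes $\hat x$ of proposition \ref{classify} are, up to sign conventions, the differential String classes of \cite{Wa2,Be}. So the torsor of theorem \ref{thm1}(c) is here the one known from \cite{Wa1}, with each element now represented by a 2-form on a manifold.

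\begin{proposition}\label{sharp}
Every $\Z$-lift of $(Q,\theta)$ has $\dim Z-\dim Q\geq3$. For each $n\geq2$ there is a descent object which has $\Z$-lifts, all of them with $\dim Z-\dim Y\geq n+1$.
\end{proposition}

\begin{pf}
By proposition \ref{bare}, a $\Z$-lift gives $u\in H^3(Q;\Z)$ with $q^*u=0$ which restricts to a generator on a fiber. It restricts further to a generator on $\Spin(5)=\mathrm{Sp}(2)$, since $\Spin(N)/\Spin(5)$ is 4-connected. On $\mathrm{Sp}(2)$ the operation $\mathcal P^1:H^3\to H^7$ modulo 3 is an isomorphism, so $u\cdot\mathcal P^1u\neq0$ by Poincar\'e duality \cite[proof of Theorem 1]{BHK}. Proposition \ref{thom}(b) excludes fibers of dimension at most two.

For the second claim let $X$ be a point. Let $Y$ be an open regular neighborhood, in a Euclidean space, of a finite $(2n+7)$-skeleton of $K(\Z,n+1)$. Let $\fg=b^n\mathfrak u(1)$, so that $\CE(\fg)$ has a single generator $\mu$, of degree $n+1$. Let $\mu(A_\vt)$ represent the generator $u$ of $H^{n+1}(Y;\Z)=\Z$. By proposition \ref{bare}, $\Z$-lifts exist and all satisfy $q^*u=0$. By Serre's theorem \cite{Se}, $H^\bullet(K(\Z,n+1);\F_2)$ is a polynomial ring, in which $u$ and $Sq^2u$ are distinct generators when $n\geq2$. So $(Sq^2u)^2$ is not a multiple of $u$, and proposition \ref{thom}(a) applies.
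\end{pf}

\paragraph{The connectivity in theorem \ref{thm1}(c) is needed.}
On $Z(S^{n+1},n+1)$ the volume form of the sphere has a primitive $\beta$. Let $X=S^{n+1}\times S^1$ and $Y=Z(S^{n+1},n+1)\times S^1$, which is $(n-1)$-connected over $X$. With $\vartheta$ the angle on $S^1$, the forms $t\,\beta\wedge d\vartheta$, $t\in\R$, are connections on one and the same $b^n\mathfrak u(1)$-descent object, namely zero. Their characteristic classes $t\,[\mathrm{vol}\wedge d\vartheta]$ are all different.

\section{Descent objects and \v Cech cocycles}\label{cech}

\subsection{Systems of simplices}

Let $U=\{U_i\}_{i\in I}$ be a finite open cover of $X$. For nonempty $\sigma\subset I$, let $U_\sigma=\bigcap_{i\in\sigma}U_i$, and let $\Delta^\sigma\subset\R^I$ be the simplex with vertex set $\sigma$.

\begin{definition}[systems and cocycles]\label{defsystem}
A $k$-system in a submersion $Y\to X$ is a family of smooth maps $s_\sigma:U_\sigma\times\Delta^\sigma\to Y$ over $X$, for $\dim\Delta^\sigma\leq k$, compatible with restriction to faces.

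A \v Cech cocycle for the Lie $n$-group of $\fg$ is a family of flat vertical $\fg$-valued forms $a_\sigma$ on $U_\sigma\times\Delta^\sigma$, for $\dim\Delta^\sigma\leq n+1$, compatible in the same way. In a cocycle with connection, the $a_\sigma$ are connections on $U_\sigma\times\Delta^\sigma\to U_\sigma$.

A refinement of covers, given by $r:J\to I$ with $U'_j\subset U_{r(j)}$, pulls back systems and cocycles along the linear maps $\Delta^\tau\to\Delta^{r(\tau)}$. Cocycles are equivalent if they are joined by a zigzag of refinements.
\end{definition}

These are the cocycles of \cite{FSS} with values in the $(n+1)$-coskeleton of $\exp(\fg)$, written for unordered simplices and without the technical condition of sitting instants. Let $U\sqcup U$ be the cover in which each set is listed twice. Both inclusions of $U$ are refinements, so the two halves of a cocycle on $U\sqcup U$ are equivalent. This is the usual notion of a coboundary.

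Finite covers are no restriction. Every open cover has a refinement made of $\dim X+1$ families of pairwise disjoint open sets, such as the stars of the barycenters of a fine triangulation. Sets in one family can be united. In particular, a \v Cech cocycle of sections of a sheaf on a finite cover which becomes a coboundary on some refinement does so on a finite one.

We need a standard way of passing from germs to covers.

\begin{proposition}\label{shrink}
Let $U$ be a finite cover, and let a neighborhood $W_x$ of each $x\in X$ be given. There is a finite refinement $(U',r)$ such that each component of each $U'_\tau$ lies in $W_x$ for some $x\in U_{r(\tau)}$.
\end{proposition}

\begin{pf}
Choose an open cover by sets $U_i^0$ with closure in $U_i$. Shrink $W_x$ so that it lies in some $U^0_{i(x)}$, and meets $U_i^0$ only if $x\in U_i$. Refine $\{W_x\}$ by $\dim X+1$ families of disjoint open sets, and assign to each member a point $x$ whose $W_x$ contains it. Unite the members of one family which have the same $i(x)$, and let $r$ of the union be $i(x)$.

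A component of $U'_\tau$ lies in an intersection of members. Let $x$ be the point assigned to one of them. Then $W_x$ contains the component, so it meets $U^0_i$ for all $i\in r(\tau)$. Hence $x\in U_{r(\tau)}$.
\end{pf}

\begin{proposition}\label{systems}
An $n$-connected submersion $Y\to X$ has an $(n+1)$-system. Any two such systems become, after refinement to a common cover $U$, the two halves of a system on $U\sqcup U$.
\end{proposition}

\begin{pf}
We first show that compatible smooth maps on the proper faces of $W\times\Delta^k$, $1\leq k\leq n+1$, extend to $\Delta^k$ near any $x\in W$. There is a continuous filling $g_0:\Delta^k\to Y_x$. Take a product neighborhood $W'\times N$ of its image, and shrink $W'$ so that the boundary data become a map $W'\times\partial\Delta^k\to N$. Embed $N$ in a Euclidean space. The boundary data extend to a smooth map $G$ from $W'\times\Delta^k$ to that space: use inclusion--exclusion over the faces through a point, and then a partition of unity. The function $g_0-G(x,\cdot)$ vanishes on the boundary. Approximate it uniformly by a smooth function $h$ supported in the interior. For parameters near $x$, the map $G+h$ lands in a tubular neighborhood of $N$. Retracting to $N$ gives the extension.

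Local sections give a 0-system. Given a $(k-1)$-system, choose $W_x$ such that all $k$-simplices $\sigma$ with $x\in U_\sigma$ can be filled over $W_x$. Pull the system back to the refinement of proposition \ref{shrink}. For a $k$-simplex $\tau$ on which $r$ is injective, use a filling of $r(\tau)$ on each component of $U'_\tau$. For any other $k$-simplex, pull back $s_{r(\tau)}$. This is a $k$-system.

For the second claim run the same induction on $U\sqcup U$, refining both copies alike. For simplices which lie in one half, use the given maps as fillings.
\end{pf}

\subsection{From cocycles to manifolds}

A {\bf model} of $U$ is an $n$-connected submersion $\pi':Y'\to X$, with an open cover by sets $O_i\subset\pi'^{-1}U_i$ of multiplicity at most $n+2$, and a subordinate partition of unity $\varphi=(\varphi_i)$. By proposition \ref{puncture} there is a model which is open in $X\times\R^{n+2}$.

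Near each point, $(\pi',\varphi)$ maps $Y'$ into one $U_\sigma\times\Delta^\sigma$ with $\dim\Delta^\sigma\leq n+1$. So a cocycle $a$ pulls back to a descent object $(Y',\varphi^*a)$. In the same way, an $(n+1)$-system $s$ in $Y$ gives a smooth map
\begin{equation}\label{rank}
s\circ\varphi:Y'\to Y\quad\mbox{over $X$, of rank at most $n+1$ on each fiber.}
\end{equation}

\begin{proposition}\label{integration}
The assignments $(Y,A_\vt)\mapsto s^*A_\vt$ and $a\mapsto(Y',\varphi^*a)$ induce inverse bijections on equivalence classes. The same holds with connections.
\end{proposition}

\begin{pf}
The first assignment is independent of $s$ by proposition \ref{systems}. It respects refinements, since a system can be composed with a map over $X$.

To treat the second we compare every model with a standard one. Adding empty sets, assume $|I|\geq n+3$. For $t\in\R^I$ let $\sigma(t)$ be the set of indices at which $t$ is maximal, and put
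$$Y_U=\{(x,t)\in X\times\R^I:\ |\sigma(t)|\leq n+2,\ x\in U_{\sigma(t)}\}.$$
This set is open. Let $N_x$ be the $(n+1)$-skeleton of the simplex on $\{i:x\in U_i\}$. The fiber of $Y_U$ over $x$ is the union of the convex open sets
$$\{t:\ t_i>t_j\mbox{ for all }i\in\sigma,\ j\notin\sigma\},\qquad\sigma\in N_x .$$
Several of them meet exactly when the $\sigma$ form a chain. By the nerve theorem the fiber is homotopy equivalent to $N_x$, hence $n$-connected. Let $O_i\subset Y_U$ be the set where $x\in U_i$ and $t_i$ exceeds the $(n+3)$-rd largest coordinate of $t$. With a subordinate partition of unity $\psi$, this makes $Y_U$ a model.

Any model $(Y',\varphi)$ maps to $Y_U$ by $f=(\pi',\varphi)$. On the image the $(n+3)$-rd largest coordinate is zero, so $\psi_i\circ f$ is supported in $\{\varphi_i>0\}$. Convex interpolation between $\varphi$ and $\psi\circ f$ therefore makes $Y'\times\R$ a model. Thus $\varphi^*a$ is equivalent to $f^*\psi^*a$, and hence to $\psi^*a$. This proves independence of the model. A model of a refinement $(U',r)$ becomes a model of $U$ by summing $\varphi$ over the fibers of $r$, with the same pulled back form. So the second assignment respects refinements too.

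One composite sends $A_\vt$ to its pullback along the map (\ref{rank}), which is a refinement. For the other, note that the inclusions $U_\sigma\times\Delta^\sigma\to Y_U$ form a system, and that $\psi$ maps $U_\sigma\times\Delta^\sigma$ into $\Delta^\sigma$. So this composite sends $a$ to the cocycle $(\psi^*a_\sigma)$. Write a point in a simplex of $U\sqcup U$ as $(t^0,t^1)\in\R^I\times\R^I$, and put $t=t^0+t^1$ and $\lambda=\sum_it^1_i$. Pulling back $a$ along
$$(x,t^0,t^1)\mapsto\bigl(x,\,(1-\lambda)t+\lambda\psi(x,t)\bigr)$$
gives a cocycle on $U\sqcup U$ with halves $a$ and $(\psi^*a_\sigma)$.

Only pullback and gluing along maps over $X$ were used. These apply equally to connections, and leave the characteristic forms on $X$ unchanged.
\end{pf}

\section{Lifts through arbitrary extensions}\label{general}

In this section $n\geq2$. All forms are vertical, and we write $A$ for $A_\vt$. Until \ref{sss} we assume that $H_1(\fh)$ is solvable.

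\subsection{The tower of an extension}

Let $\mathfrak z_k$ and $\mathfrak b_k$ be the cycles and the boundaries of $l_1$ in $\fh_k$. Put $I_k=\mathfrak z_k\oplus\fh_{>k}$ and $J_k=\mathfrak b_k\oplus\fh_{>k}$, so that
$$\fh=I_1\supset J_1\supset I_2\supset J_2\supset\cdots .$$
These are ideals of $\hat\fg$. Indeed, the only brackets which do not raise the degree of an argument are $l_1$ and $l_2(y,-)$ with $y$ of degree one. The latter preserves cycles and boundaries, because $l_1y=0$. It acts on $I_1/J_1=H_1(\fh)$ by derivations, so we may insert between $I_1$ and $J_1$ the ideals given by the derived series. This writes $\hat\fg\to\fg$ as a finite tower of extensions $\hat\fk\to\fk$ of two kinds.

\medskip\noindent{\bf Contractible steps.}
The kernel $J_k/I_{k+1}$ is an acyclic complex in degrees $k$ and $k+1$. If $b$ denotes the new generators of degree $k$, then $db$ can be taken as those of degree $k+1$. So $\CE(\hat\fk)=\CE(\fk)\otimes\wedge^\bullet(b,db)$. A lift of a flat $\fk$-valued form is an arbitrary choice of $k$-forms.

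\medskip\noindent{\bf Abelian steps of degree $k$.}
The kernel is an abelian $L_\infty$-algebra $V$ concentrated in degree $k$. Collect the new generators into a $V$-valued element $b$. For reasons of degree,
\begin{equation}\label{step}
db=-\rho\,b-\mu,\qquad \rho\in\CE^1(\fk)\otimes\mathrm{End}(V),\quad\mu\in\CE^{k+1}(\fk)\otimes V .
\end{equation}
The equation $d^2=0$ says that $d\rho+\rho^2=0$ and $d\mu+\rho\mu=0$. For a $\fk$-descent object $(Y,A)$, the vertical connection $\nabla=d+\rho(A)$ on $Y\times V$ is therefore flat, and $\mu(A)$ is $\nabla$-closed. A lift is a solution of $\nabla B=-\mu(A)$.

Suppose that the fibers of $Y$ are simply connected. The parallel sections along them form a vector bundle $E\to X$. It is trivialized by local sections of $Y$, and its transition functions are given by transport along families of vertical paths. Under $Y\times V\simeq\pi^*E$ the connection $\nabla$ becomes the vertical differential. Its cohomology is thus $H^\bullet(Y;\pi^{-1}\cE)$.

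\medskip
Put $\fg'=\hat\fg/I_n$. The stages up to $\fg'$ are neither obstructed nor ambiguous.

\begin{proposition}\label{lower}
An $n$-connected $\fg$-descent object $(Y,A)$ is the image of a $\fg'$-descent object $(Y,A')$. Any two such $A'$ are the restrictions to $Y\times\{0\}$ and $Y\times\{1\}$ of a $\fg'$-descent object on $Y\times\R$.
\end{proposition}

\begin{pf}
The abelian steps below $\fg'$ have degree $k\leq n-1$. By corollary \ref{class}(a), the cohomology of $\nabla$ vanishes in degrees $k$ and $k+1$, on $Y$ and on $Y\times\R$. This gives existence.

We construct the form on $Y\times\R$ step by step, starting from the pullback of $A$. At a contractible step, interpolate linearly. At an abelian step, let $B_0$ and $B_1$ be the given solutions, and choose any solution $\tilde B$ on $Y\times\R$. The form $B_i-\tilde B|_{t=i}$ is closed, hence equal to $\nabla\beta_i$ for the connection at $t=i$. Then $\tilde B+\nabla((1-t)\beta_0+t\beta_1)$ has the required restrictions.
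\end{pf}

\subsection{The obstruction class}

The next step $\hat\fg/J_n\to\fg'$ is abelian of degree $n$, with $V=H_n(\fh)$. From now on $\rho$, $\mu$ and $E$ refer to this step. Choose $A'$ and put $\omega=\mu(A')$.

A {\bf bubble} over an open set $W\subset X$ is a flat $\fg'$-valued form $a$ on $W\times\R^{n+1}$ which vanishes outside $W\times D$, for some ball $D$. Its {\bf period} is the function $W\to V$ obtained by transporting the values of $\mu(a)$ to the outside of $D$ and integrating over $\R^{n+1}$. The functions which are locally such periods form a sheaf of groups, since bubbles can be reflected and placed side by side.

\begin{definition}[sheaf of periods]
The sheaf $\Gamma\subset\cE$ consists of the sections which are locally periods of bubbles, in the trivialization of $E$ given by a local section of $Y$.
\end{definition}

This does not depend on the local section. Near a point, two sections are joined by a smooth family of vertical paths, constant near their ends. Surround a bubble by a shell which carries the radial pullback of $A'$ along these paths. The shell contributes nothing to the integral, because its form is pulled back from an interval. It changes the period by the transport along the paths, which is the change of trivialization.

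By the Hurewicz theorem, each class in $H_{n+1}(Y_x;\Z)$ is represented by a smooth map $\R^{n+1}\to Y_x$ which is constant outside a ball. Spreading it over a product neighborhood and pulling back $A'$ gives a bubble. So $\per_\omega$ takes values in $\Gamma$, and corollary \ref{class} defines
$$c=c(\omega)\in H^{n+2}(X;\Gamma).$$
A refinement of $n$-connected $\fg'$-descent objects identifies the triples $(E,\Gamma,c)$. By proposition \ref{lower}, the triple therefore depends, up to isomorphism, only on the equivalence class of $(Y,A)$.

\medskip
We need a \v Cech description of $[\omega]$. Let $a$ be a cocycle for the Lie $n$-group of $\fg'$, and let $(Y',\varphi)$ be a model. The bundle $E$ of $\varphi^*a$ has as fibers the parallel sections over the simply connected complexes $N_x$. Its transition functions are the transports along the edges, so it depends only on the 1-skeleton of $a$. For oriented $(n+1)$-simplices put
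$$e(a)_\sigma=\int_{\Delta^\sigma}\mu(a_\sigma)\in\cE(U_\sigma).$$
This is an alternating cochain on $U$. Its pullback to the cover $\{O_i\}$ of $Y'$ is a cocycle, because no $n+3$ of the $O_i$ meet.

\begin{proposition}\label{dupont}
In $H^{n+1}(Y';\pi'^{-1}\cE)$ we have $[\mu(\varphi^*a)]=\pm[\pi'^*e(a)]$.
\end{proposition}

\begin{pf}
The simplicial de Rham theorem \cite[Theorem 2.16]{Du} gives a chain homotopy, compatible with faces, between the identity on forms on a simplex and the map which replaces a form by the Whitney form of its integrals. The homotopy is given by integral formulas, so it preserves smooth dependence on $x$. Apply it to the closed forms $\mu(a_\sigma)$ and pull back along $\varphi$. It follows that $\mu(\varphi^*a)$ is cohomologous to
$$\sum_{i_0,\dots,i_{n+1}}e(a)_{i_0\dots i_{n+1}}\;\varphi_{i_0}\,d\varphi_{i_1}\wedge\dots\wedge d\varphi_{i_{n+1}} .$$
Up to sign, this is the form which the \v Cech--de Rham isomorphism assigns to $\pi'^*e(a)$.
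\end{pf}

\begin{proposition}\label{complete}
The descent object $(Y,A)$ lifts to $\hat\fg$ if and only if $c=0$.
\end{proposition}

\begin{pf}
For the image of a $\hat\fg$-descent object we can choose $A'$ with $\omega$ exact, and then $c=0$. Invariance under equivalence gives necessity. Now assume $c=0$.

\smallskip\noindent\emph{Step 1: the \v Cech class.}
Choose an $(n+1)$-system $s$ in $Y$, and put $a=s^*A'$ and $e=e(a)$. On an $(n+2)$-simplex, $\delta e$ is the period of $\omega$ over the family of cycles which $s$ defines on the boundary. So $\delta e$ takes values in $\Gamma$, and $e$ defines a class $[\bar e]\in H^{n+1}(X;\cE/\Gamma)$.

By corollary \ref{class}(b), $[\omega]$ vanishes modulo $\Gamma$. Pulling back along (\ref{rank}) and using proposition \ref{dupont}, we get $\pi'^*[\bar e]=0$. By proposition \ref{vietoris}, $\pi'^*$ is injective in degree $n+1$, so $[\bar e]=0$. Its Bockstein $[\delta e]\in H^{n+2}(X;\Gamma)$ is then zero as well. After refining the cover we have $\delta e=\delta\gamma$, for an alternating cochain $\gamma$ with values in $\Gamma$.

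\smallskip\noindent\emph{Step 2: inserting bubbles.}
For an $(n+1)$-simplex $\sigma$, trivialize $E$ over $U_\sigma$ by the section which $s_\sigma$ assigns to the barycenter. Then $-\gamma_\sigma$ is locally the period of a bubble. By proposition \ref{shrink} we may refine so that it is the period of a bubble over each component of $U_\sigma$. On the simplices which the refinement collapses, $\gamma$ is zero and we take the zero bubble.

Pull back $a_\sigma$ along a smooth self-map of $\Delta^\sigma$ which is the identity near the boundary and collapses a small ball around the barycenter to that point. The integral $e_\sigma$ is unchanged, and the new form vanishes on the ball. Insert the bubble there. We obtain a cocycle $a'$ which agrees with $a$ on the $n$-skeleton and has $e(a')=e-\gamma$.

The cocycles $a$ and $a'$ are equivalent. To see this, consider a simplex of $U\sqcup U$ with parts $\sigma_0$ and $\sigma_1$. Assign to it the pullback of $a_{\sigma_0\cup\sigma_1}$ if $\sigma_0\neq\emptyset$, and $a'_{\sigma_1}$ otherwise. This is compatible with faces, since proper faces have dimension at most $n$. By proposition \ref{integration}, for any model $(Y_1,\varphi)$ of the refined cover, $(Y_1,\varphi^*a')$ is equivalent to $(Y,A')$.

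The cochain $e-\gamma$ is a cocycle on $X$ with values in the fine sheaf $\cE$, hence a coboundary. By proposition \ref{dupont}, $\mu(\varphi^*a')$ is exact. So on $Y_1$ the form $\varphi^*a'$ lifts to $\hat\fg/J_n$, and then through the contractible step to $\hat\fg/I_{n+1}$.

\smallskip\noindent\emph{Step 3: the remaining stages.}
The remaining generators of $\CE(\hat\fg)$ have degree at least $n+1$. Send them to zero. This defines a morphism of graded algebras $\CE(\hat\fg)\to\Omega^\bullet_\vt(Y_1)$. On generators, its failure to commute with $d$ consists of forms of degree at least $n+2$. Choose a system in $Y_1$ and pull back along the corresponding map (\ref{rank}). This annihilates all such forms. The result is an $n$-connected $\hat\fg$-descent object whose image is equivalent to $(Y,A)$.
\end{pf}

\subsection{Semisimple kernels}\label{sss}

\begin{proposition}\label{semisimple}
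Theorem \ref{thm4}(b) holds.
\end{proposition}

\begin{pf}
Let $\mathfrak r\subset\fh$ be the preimage of the radical of $H_1(\fh)=\fh/J_1$. The radical is stable under derivations, so $\mathfrak r$ is an ideal of $\hat\fg$, and $H_1(\mathfrak r)$ is solvable.

The extension $\hat\fg/\mathfrak r\to\fg$ has kernel $\fs$, in degree one. As in (\ref{step}), its new generators satisfy $db=-\frac12[b,b]-\rho b-\mu$. The terms of $d^2b=0$ which are quadratic in $b$ say that $\rho$ takes values in derivations of $\fs$. So $\rho=\mathrm{ad}\,\alpha$ with $\alpha\in\CE^1(\fg)\otimes\fs$. For $b'=b+\alpha$ we have $db'=-\frac12[b',b']-\mu'$ with $\mu'\in\CE^2(\fg)\otimes\fs$. Now $d^2b'=0$ gives $[\mu',b']=0$, and so $\mu'=0$, as $\fs$ has no center. Hence $\hat\fg/\mathfrak r\simeq\fg\oplus\fs$.

Suppose that a fiber product $(Y\times_XY_\fs,A\oplus A_\fs)$ has $c=0$. Then it lifts to $\hat\fg$ by proposition \ref{complete}, and its $\fg$-part is a refinement of $(Y,A)$.

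Conversely, let $(Y_1,A_1\oplus A_\fs)$ be the image of an $n$-connected $\hat\fg$-descent object, with $(Y_1,A_1)$ equivalent to $(Y,A)$. Through the diagonal it refines the fiber product of $(Y_1,A_1)$ with $(Y_1,A_\fs)$. That fiber product is equivalent to the one of $(Y,A)$ with $(Y_1,A_\fs)$, which therefore has $c=0$.
\end{pf}

\subsection{Examples}\label{ex2}

\paragraph{String-like extensions of Lie algebras.}
Let $\fg$ be the Lie algebra of a simply connected group $G$, let $\mu$ have degree $n+1$, and let $\hat\fg=\fg_\mu$. Then $\fg'=\fg$, and a bubble integrates to a family of maps $S^{n+1}\to G$. So $\Gamma$ is the constant sheaf $\Lambda$ of periods of $\mu$ on $\pi_{n+1}(G)$, and $c=c_\mu$. The two notions of lift, from theorems \ref{thm1} and \ref{thm4}, thus have the same obstruction.

\paragraph{Fivebrane structures.}
Let $Q$ be a $\Spin(N)$-bundle, $N\geq9$, with a String structure $X\to B\mathrm{String}(N)$, and let $Y=Z(X,8)$. A partition of unity for $\{O_i\}$ factors $\pi:Y\to X$, up to homotopy, through the 7-skeleton of the nerve of the good cover. As $B\mathrm{String}(N)$ is 7-connected, the String bundle becomes trivial on $Y$. A trivialization gives, after smoothing, a map $f:Y\to Q$ over $X$. Then $(Y,f^*\theta)$ is a 6-connected descent object.

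Normalize the 7-cocycle $\mu_7$ to have period one on a generator of $\pi_7(\Spin(N))=\Z$. The trivialization pulls back the generator $\frac16p_2$ of $H^8(B\mathrm{String}(N);\Z)$ \cite{SSS2} to a class in $H^8(\pi;\Z)$. On each fiber this class is, up to sign, the map $H_7(Y_x)=\pi_7(Y_x)\to\pi_7(\Spin(N))$, that is, the period map of $\mu_7(f^*\theta)$. Hence $c_{\mu_7}=\pm\frac16p_2$. In the tower of the Fivebrane Lie 6-algebra over $\mathfrak{so}(N)$, the String stage falls under proposition \ref{lower}, and this class is the only obstruction.

\paragraph{The Green--Schwarz mechanism.}
Let $n=2$ and $\hat\fg=(\mathfrak{so}(N)\oplus\mathfrak e_8)_{\mu-\mu'}$, with $\mu$ and $\mu'$ the normalized 3-cocycles. As an extension of $\mathfrak{so}(N)$ it has $\fs=\mathfrak e_8$. An $E_8$-bundle $Q'$ is a 2-connected $\fs$-descent object, and the class of $Q\times_XQ'$ is $c_\mu(Q)-c_{\mu'}(Q')\in H^4(X;\Z)$. Its vanishing is the anomaly condition of the heterotic string. Theorem \ref{thm4}(b) says that the lifting problem for every extension of $L_\infty$-algebras has this form.

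\begin{thebibliography}{99}
\small

\bibitem{Be} C. Becker, \emph{Cheeger--Chern--Simons theory and differential String classes}, Ann. Henri Poincar\'e 17 (2016).

\bibitem{BHK} C. Bohr, B. Hanke and D. Kotschick, \emph{Cycles, submanifolds, and structures on normal bundles}, Manuscripta Math. 108 (2002), arXiv:math/0011178.

\bibitem{BMNS} S. Bunk, L. M\"uller, J. Nuiten and R. J. Szabo, \emph{Symmetries and higher-form connections in derived differential geometry}, arXiv:2602.03441.

\bibitem{CS} J. Cheeger and J. Simons, \emph{Differential characters and geometric invariants}, in Lecture Notes in Math. 1167, Springer, 1985.

\bibitem{Cr} M. Crainic, \emph{Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes}, Comment. Math. Helv. 78 (2003).

\bibitem{Du} J. L. Dupont, \emph{Curvature and characteristic classes}, Lecture Notes in Math. 640, Springer, 1978.

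\bibitem{FSS} D. Fiorenza, U. Schreiber and J. Stasheff, \emph{\v Cech cocycles for differential characteristic classes: an $\infty$-Lie theoretic construction}, Adv. Theor. Math. Phys. 16 (2012), arXiv:1011.4735.

\bibitem{GST} G. Gagliardo, C. Saemann and R. Tellez-Dominguez, \emph{Principal 3-bundles with adjusted connections}, arXiv:2505.13368.

\bibitem{He} A. Henriques, \emph{Integrating $L_\infty$-algebras}, Compos. Math. 144 (2008), arXiv:math/0603563.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{LW} M. Ludewig and K. Waldorf, \emph{Classification of adjustments on central crossed modules}, arXiv:2510.19607.

\bibitem{MS} M. Murray and D. Stevenson, \emph{A note on bundle gerbes and infinite-dimensionality}, J. Aust. Math. Soc. 90 (2011), arXiv:1007.4922.

\bibitem{NSS} T. Nikolaus, U. Schreiber and D. Stevenson, \emph{Principal $\infty$-bundles: general theory}, J. Homotopy Relat. Struct. 10 (2015).

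\bibitem{Re} C. Redden, \emph{String structures and canonical 3-forms}, Pacific J. Math. 249 (2011).

\bibitem{Ro} D. M. Roberts, \emph{Many finite-dimensional lifting bundle gerbes are torsion}, arXiv:2104.07936.

\bibitem{SSS} H. Sati, U. Schreiber and J. Stasheff, \emph{$L_\infty$-algebra connections and applications to String- and Chern-Simons $n$-transport}, arXiv:0801.3480.

\bibitem{SSS2} H. Sati, U. Schreiber and J. Stasheff, \emph{Fivebrane structures}, Rev. Math. Phys. 21 (2009).

\bibitem{SP} C. Schommer-Pries, \emph{Central extensions of smooth 2-groups and a finite-dimensional string 2-group}, Geom. Topol. 15 (2011).

\bibitem{Seg} G. Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES 34 (1968).

\bibitem{Se} J.-P. Serre, \emph{Cohomologie modulo 2 des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. 27 (1953).

\bibitem{Th} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. 28 (1954).

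\bibitem{Wa1} K. Waldorf, \emph{String connections and Chern--Simons theory}, Trans. Amer. Math. Soc. 365 (2013).

\bibitem{Wa2} K. Waldorf, \emph{String geometry vs. spin geometry on loop spaces}, J. Geom. Phys. 97 (2015).

\end{thebibliography}

\end{document}
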